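\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf A short proof of large time monotonicity for reaction-diffusion equations in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grenier and Hamel proved that localized solutions of heterogeneous Fisher-KPP type equations are eventually increasing in time above any given positive level. We give a short proof of their theorem, based on the Gaussian bounds for the heat kernel and on the parabolic Harnack and H\"older estimates. It yields the stronger conclusion that they conjectured: after a finite time, the time derivative is positive in the whole space. The medium need not be asymptotically homogeneous, and the initial condition need not have a prescribed decay.
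\end{abstract}


\section{Introduction and main result}\label{intro}

This paper is about the sign of $u_t$ at large times, where $u$ solves
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
u_t & = & \dv(A(x)\nabla u)+f(x,u), & t>0,\ x\in\R^N,\\[3pt]
u(0,x) & = & u_0(x), & x\in\R^N.
\end{array}\right.
\end{equation}
The model case is the Fisher-KPP equation $u_t=\Delta u+u(1-u)$ with a compactly supported initial condition. The heterogeneous problem was studied by Grenier and Hamel~\cite{gh}, in connection with the apparent size of a tumor just after a treatment.

\subsubsection*{Framework and assumptions}

Let $0<\alpha<1$. The matrix field $A$ is symmetric and of class $C^{1,\alpha}(\R^N)$, and for some $\nu\ge1$
\begin{equation}\label{hypA}
\nu^{-1}I\le A(x)\le\nu I\quad\hbox{for all }x\in\R^N.
\end{equation}
The function $f:\R^N\times[0,1]\to\R$ is $C^{0,\alpha}$ in $x$, uniformly in $u$, and Lipschitz continuous in $u$ with a constant $L$ independent of $x$. It satisfies
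\begin{equation}\label{hypf}
f(\cdot,0)=f(\cdot,1)=0\quad\hbox{and}\quad\inf_{x\in\R^N,\ 0<s\le a}\frac{f(x,s)}{s}>0\ \hbox{ for each }a\in(0,1).
\end{equation}
The initial condition $u_0:\R^N\to[0,1]$ is measurable and not almost everywhere zero, and there are $\rho,m>0$ such that
\begin{equation}\label{hypu0}
\int_{B(x,\rho)}(1-u_0(y))\,dy\ge m\quad\hbox{for all }x\in\R^N,
\end{equation}
where $B(x,\rho)$ is the open ball with center $x$ and radius $\rho$. By the standard theory, \eqref{eq} has a unique solution $0\le u\le1$, and it is classical for $t>0$.

These hypotheses are weaker than those of~\cite{gh}. The assumptions above on the regularity of $A$ and $f$, as well as~\eqref{hypA} and $f(\cdot,0)=f(\cdot,1)=0$, are made there too, together with the following ones.
\begin{itemize}
\item[(a)] As $|x|\to+\infty$, either $u_0(x)=O(e^{-\beta|x|^2})$ for some $\beta>0$, or $e^{\lambda|x|}u_0(x)$ stays between two positive constants for some $\lambda>0$.
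\item[(b)] The ratio $f(x,s)/(1-s)$ is nondecreasing in $s\in[0,1)$, and $f(x,s)\ge\mu s$ in $\R^N\times[0,s_0]$ for some $\mu>0$ and $s_0\in(0,1)$.
\item[(c)] The derivative $f_u$ exists and is suitably regular near $u=0$ and $u=1$. Moreover, $\nabla A$ and the local oscillations of $f_u(\cdot,0)$ tend to $0$ at infinity.
\end{itemize}
Under~(a), $u_0\le1/2$ outside some ball $B(0,r)$, so that~\eqref{hypu0} holds with $\rho=2r$. Under~(b), $f(x,s)\ge\mu s_0\,s(1-s)$ in $\R^N\times[0,1]$, which gives the positivity in~\eqref{hypf}. Condition~(c) will not be needed.

\subsubsection*{Main result}

\begin{theo}\label{th1}
Under assumptions~\eqref{hypA}--\eqref{hypu0}, there is $T_*>0$ such that the solution $u$ of~\eqref{eq} satisfies
\begin{equation}\label{pos}
u_t(t,x)>0\quad\hbox{for all }t\ge T_*\hbox{ and }x\in\R^N.
\end{equation}
Furthermore,
\begin{equation}\label{inf}
\inf_{x\in\R^N}u_t(t,x)\to0\quad\hbox{as }t\to+\infty.
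\end{equation}
\end{theo}

The main theorem of Grenier and Hamel~\cite[Theorem~1.1]{gh} states that, under (a)--(c), property~\eqref{inf} holds and, for each $\varepsilon\in(0,1)$, there is $T_\varepsilon>0$ such that $u_t(t,x)>0$ whenever $t\ge T_\varepsilon$ and $u(t,x)\ge\varepsilon$. Theorem~\ref{th1} contains this statement, with $T_\varepsilon=T_*$ for every $\varepsilon$. Property~\eqref{pos} is conjectured in~\cite{gh}. It is proved there when $N=1$, the equation is homogeneous outside a bounded interval and the reaction is linear near $0$ outside this interval~\cite[Theorem~1.2]{gh}.

Time monotonicity is known in several neighboring settings. Roquejoffre~\cite{r} studied eventual monotonicity in cylinders. Berestycki and Hamel~\cite{bh} treated transition fronts between stable states, by sliding in time. Zlato\v{s}~\cite{z} obtained $u_t>0$ at large times in the sets $\{\varepsilon\le u\le1-\varepsilon\}$, notably for ignition reactions. For entire solutions of the homogeneous equation with concave $f$, Guo, Wang and Zhou~\cite{gwz} derive monotonicity from estimates of Li-Yau type.

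The general plan below is that of~\cite{gh}: one shows with Gaussian bounds that $u(t+h,\cdot)\ge u(t,\cdot)$ for all large shifts $h$, and then one lets the least admissible shift decrease to $0$. In~\cite{gh}, the second stage treats separately the regions where $u$ is near $0$, near $1$ and in between. It uses spreading results, limiting equations, and a new estimate for heat kernels with slowly varying coefficients. Here all of this is replaced by one local statement, Lemma~\ref{lem3}: if the shifts $h\ge\tau$ are admissible from some time on, then so are the shifts $h\ge(1-\delta)\tau$ after a further delay $5\tau$. The number $\delta$ is fixed, so the successive delays have a finite sum.

The idea behind that lemma goes back to Caffarelli~\cite{c}. He showed that an $\varepsilon$-monotone harmonic function is monotone in the interior, by applying the Harnack inequality to its nonnegative differences and integrating over the shift; see~\cite{acs} for parabolic free boundary problems. In our situation the initial shift is large and $f$ is only Lipschitz continuous, so we gain a fixed fraction of the shift and iterate. A related iteration of the Harnack inequality is used by Baudoin and Yang~\cite[Lemma~6.2]{by} to bound $\partial_t\log u$ from below for linear heat equations. No result of the papers just mentioned is used in the proof.

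Section~\ref{sec2} deals with large shifts, Section~\ref{sec3} reduces the shift, and Section~\ref{sec4} completes the proof. Apart from the maximum principle, we rely only on the classical estimates~\eqref{gauss} and~\eqref{moser}.

\begin{rem}
Assumption~\eqref{hypu0} cannot simply be dropped. Take $A=I$, $f=u(1-u)$ and $u_0=1-\mathbf{1}_{B(0,1)}$. Then $1-u$ lies between $e^{-t}v$ and $v$, where $v$ solves the heat equation with initial condition $\mathbf{1}_{B(0,1)}$. For each $t>0$, $v(t+1,x)/v(t,x)\to+\infty$ as $|x|\to+\infty$, so that $u(t+1,x)<u(t,x)$ for large $|x|$.
\end{rem}


\section{Monotonicity for large time shifts}\label{sec2}

Let $p(t,x;y)$ be the fundamental solution of $v_t=\dv(A(x)\nabla v)$, and write $P_tg(x)=\int_{\R^N}p(t,x;y)\,g(y)\,dy$. One has $P_t1=1$. By Aronson's theorem~\cite{a}, there is $K\ge1$, depending only on $N$ and $\nu$, such that
\begin{equation}\label{gauss}
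\frac{e^{-K|x-y|^2/t}}{K\,t^{N/2}}\le p(t,x;y)\le\frac{K\,e^{-|x-y|^2/(Kt)}}{t^{N/2}}\quad\hbox{for all }t>0\hbox{ and }x,y\in\R^N.
\end{equation}
Since~\eqref{eq} is autonomous and $f$ is $L$-Lipschitz in $u$, for each $h>0$ the difference $z(t,x)=u(t,x)-u(t-h,x)$ solves a linear equation
\begin{equation}\label{lin}
z_t=\dv(A(x)\nabla z)+c(t,x)\,z\quad\hbox{in }(h,+\infty)\times\R^N,\qquad|c|\le L.
\end{equation}

\begin{lem}\label{lem1}
There is $S>0$ such that $u(t+h,x)>u(t,x)$ for all $t\ge1$, $h\ge S$ and $x\in\R^N$.
\end{lem}

\begin{proof}
The point is that diffusion costs only a power of $t$, whereas the reaction gains an exponential factor. As $0\le f(x,s)\le L\min(s,1-s)$, the comparison principle gives
\begin{equation}\label{comp}
0<P_tu_0\le u(t,\cdot)\le e^{Lt}P_tu_0\quad\hbox{and}\quad1-u(t,\cdot)\ge e^{-Lt}P_t(1-u_0)
\end{equation}
for $t>0$. By~\eqref{hypu0} and~\eqref{gauss}, it follows that
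$$u(1,\cdot)\le b:=1-mK^{-1}e^{-L-K\rho^2}<1.$$
Fix $\theta>1$ with $\theta b<1$. By~\eqref{hypf}, there is $\kappa>0$ such that $f(x,s)\ge\kappa s$ in $\R^N\times[0,\theta b]$. By $P_t1=1$ and the upper bound in~\eqref{gauss}, there is $R>0$ such that
\begin{equation}\label{mass}
\int_{B(x,R\sqrt t)}p(t,x;y)\,dy>\frac1\theta\quad\hbox{for all }t>0\hbox{ and }x\in\R^N.
\end{equation}
Finally, choose $t_1\ge2K^2$ such that $K^{-2}e^{-2KR^2-L}\,t^{-N/2}\ge\theta e^{-\kappa t}$ for all $t\ge t_1$.

Now fix $t\ge t_1$ and $x\in\R^N$, and set $B=B(x,R\sqrt t)$. For $y\in B$ and $\xi\in\R^N$ one has $K|y-\xi|^2/t\le2KR^2+|x-\xi|^2/K$. Hence~\eqref{gauss} yields
$$p(t,y;\xi)\ge K^{-2}e^{-2KR^2}\,t^{-N/2}\,p(1,x;\xi)\ge\theta e^{L-\kappa t}\,p(1,x;\xi).$$
Integrating against $u_0(\xi)\,d\xi$ and using~\eqref{comp}, we get $u(t,\cdot)\ge\theta e^{-\kappa t}u(1,x)$ in $B$. In other words, the function
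$$w(s,\cdot)=\theta\,u(1,x)\,e^{\kappa(s-t)}\,P_s\mathbf{1}_B,\qquad0\le s\le t,$$
satisfies $w(0,\cdot)\le u(t,\cdot)$ in $\R^N$. It takes its values in $[0,\theta b]$, so that $w_s-\dv(A\nabla w)=\kappa w\le f(\cdot,w)$. By comparison and~\eqref{mass},
$$u(2t,x)\ge w(t,x)>u(1,x).$$
Thus $u(1+h,\cdot)>u(1,\cdot)$ in $\R^N$ for every $h\ge S:=2t_1$. The strong maximum principle for~\eqref{lin} carries this inequality to all later times.
\end{proof}


\section{Improved monotonicity: reducing the shift}\label{sec3}

We recall the parabolic Harnack inequality and the interior H\"older estimate, due to Moser~\cite{m} and, with lower order terms, to Aronson and Serrin~\cite{as}. Let $Z\ge0$ solve $Z_s=\dv(a(y)\nabla Z)+q(s,y)Z$ in $(-3,1)\times B(0,2)$, where $a$ is symmetric with $\nu^{-1}I\le a\le\nu I$, and $q$ is measurable with $|q|\le M$. Set $Q=(-5/2,-1/4)\times B(0,1)$. Then
\begin{equation}\label{moser}
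\sup_QZ\le C_0\,Z(0,0)\quad\hbox{and}\quad|Z(s,0)-Z(s',0)|\le C_0\,|s-s'|^\gamma\sup_QZ
\end{equation}
for all $s,s'\in[-2,-1/2]$, where $C_0\ge1$ and $\gamma\in(0,1)$ depend only on $N$, $\nu$ and $M$.

From now on, $S$ is given by Lemma~\ref{lem1}, the constants $C_0$ and $\gamma$ correspond to $M=LS$, and $C=C_0^2$. The same constants then serve at all time scales $\tau\le S$.

\begin{lem}\label{lem2}
Let $0<\tau\le S$, $h>0$ and $t_0>3\tau+h$. Assume that $z(t,x)=u(t,x)-u(t-h,x)$ is nonnegative in $[t_0-3\tau,+\infty)\times\R^N$. Then, for all $x\in\R^N$ and $t,t'\in[t_0-2\tau,t_0-\tau/2]$,
$$z(t,x)\le C\,z(t_0,x)\quad\hbox{and}\quad|z(t,x)-z(t',x)|\le C\,\Big|\frac{t-t'}{\tau}\Big|^\gamma z(t_0,x).$$
\end{lem}

\begin{proof}
Apply~\eqref{moser} to $Z(s,y)=z(t_0+\tau s,x+\sqrt\tau\,y)$. By~\eqref{lin}, this function solves an equation of the required form, with $a(y)=A(x+\sqrt\tau\,y)$ and $|q|\le L\tau\le LS$.
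\end{proof}

Given $\tau,T>0$, we say that $u$ is \emph{$\tau$-monotone after time $T$} if
$$u(t+h,x)\ge u(t,x)\quad\hbox{for all }t\ge T,\ h\ge\tau\hbox{ and }x\in\R^N.$$
Fix $\delta\in(0,1/2]$ such that $4C^2\delta^\gamma\le1$. The next lemma is the heart of the proof.

\begin{lem}\label{lem3}
Let $0<\tau\le S$. If $u$ is $\tau$-monotone after time $T$, then $u$ is $(1-\delta)\tau$-monotone after time $T+5\tau$.
\end{lem}

\begin{proof}
Fix $t_0\ge T+5\tau$ and $x\in\R^N$, and set
$$\varphi(s)=u(t_0+\tau s,x),\qquad D_h(s)=\varphi(s)-\varphi(s-h),\qquad d=D_1(0)\ge0.$$
It is enough to prove that
\begin{equation}\label{goal}
\varphi(-1+\eta)-\varphi(-1)\le d\quad\hbox{for all }\eta\in[0,\delta].
\end{equation}
Indeed, \eqref{goal} means that $u(t_0-(1-\eta)\tau,x)\le u(t_0,x)$, which covers all the shifts between $(1-\delta)\tau$ and $\tau$.

Let $h\in[1,2]$. By assumption, $u(t,\cdot)-u(t-h\tau,\cdot)\ge0$ for $t\ge t_0-3\tau$. Lemma~\ref{lem2} therefore gives
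\begin{equation}\label{Dh}
D_h(s)\le C\,D_h(0)\quad\hbox{and}\quad|D_h(s)-D_h(s')|\le C\,|s-s'|^\gamma D_h(0)
\end{equation}
for $s,s'\in[-2,-1/2]$. In particular, $D_1\le Cd$ in $[-2,-1/2]$. Since $3-h\ge1$, we also have $\varphi(-h)\ge\varphi(-3)$, whence
\begin{equation}\label{Dh0}
D_h(0)\le\varphi(0)-\varphi(-3)=D_1(0)+D_1(-1)+D_1(-2)\le3Cd.
\end{equation}

For $\eta\in[0,\delta]$, write
$$\varphi(-1+\eta)-\varphi(-1)=\big[D_h(-1+\eta)-D_h(-1)\big]+\big[\varphi(-1+\eta-h)-\varphi(-1-h)\big],$$
and integrate this identity over $h\in[1,2]$. The first bracket is at most $3C^2\eta^\gamma d$, by~\eqref{Dh} and~\eqref{Dh0}. The integral of the second one is
$$\int_{-3+\eta}^{-2+\eta}\varphi(s)\,ds-\int_{-3}^{-2}\varphi(s)\,ds=\int_{-2}^{-2+\eta}D_1(s)\,ds\le C\eta\,d.$$
Hence $\varphi(-1+\eta)-\varphi(-1)\le4C^2\delta^\gamma d\le d$, which is~\eqref{goal}.
\end{proof}


\section{Proof of Theorem~\ref{th1}}\label{sec4}

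By Lemma~\ref{lem1}, $u$ is $S$-monotone after time $1$. Set $\tau_k=(1-\delta)^kS$. By Lemma~\ref{lem3} and induction, for every $k\ge1$, $u$ is $\tau_k$-monotone after time
$$1+5(\tau_0+\cdots+\tau_{k-1})\le T_1:=1+\frac{5S}{\delta}.$$
Since $\tau_k\to0$, the function $u$ is nondecreasing in $t$ in $[T_1,+\infty)\times\R^N$.

Let $T_*=T_1+4S$. For $t\ge T_*$ and $0<h\le S$, Lemma~\ref{lem2} now applies with $\tau=S$ and $t_0=t$. Dividing its first inequality by $h$ and letting $h\to0$, we obtain
\begin{equation}\label{last}
u_t(s,x)\le C\,u_t(t,x)\quad\hbox{for all }t\ge T_*,\ s\in[t-2S,t-S]\hbox{ and }x\in\R^N.
\end{equation}
Integration with respect to $s$ and Lemma~\ref{lem1} give
$$CS\,u_t(t,x)\ge u(t-S,x)-u(t-2S,x)>0,$$
that is,~\eqref{pos}. Lastly, for $s\ge T_*$, integration of~\eqref{last} with respect to $t\in[s+S,s+2S]$ gives
$$0\le\inf_{x\in\R^N}u_t(s,x)\le u_t(s,0)\le\frac CS\,\big(u(s+2S,0)-u(s+S,0)\big).$$
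The right-hand side tends to $0$ as $s\to+\infty$, because $u(\cdot,0)$ is bounded and eventually nondecreasing. This proves~\eqref{inf}, and Theorem~\ref{th1} follows.\hfill$\Box$

\begin{rem}
The time $T_*$ depends on $u_0$ only through $\rho$ and $m$. For instance, given $A$ and $f$, one time $T_*$ works for all nontrivial initial conditions $0\le u_0\le1/2$, however small.
\end{rem}


\end{document}
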